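\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thmIntro}{Theorem}
\numberwithin{equation}{section}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{problem}[equation]{Problem}
\newtheorem{question}[equation]{Question}
\newtheorem{definition}[equation]{Definition}

\DeclareMathOperator{\cork}{corank}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\clamp}[2]{\left\langle #1\right\rangle_{#2}}

\title[Embedding products of hyperbolic spaces]{Products of hyperbolic spaces embed in products with one large factor}
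\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every product of $k$ hyperbolic groups or rank one symmetric spaces embeds quasi-isometrically in $\HH^N\times(\HH^2)^{162(k-1)}$ for some $N$. The number of planes is independent of the dimensions of the factors. For instance, $\HH^a\times\HH^a$ embeds in the product of a single real hyperbolic space and $324$ trees for every $a$, although each of its two factors needs $a$ trees. It follows that embeddings between products of hyperbolic spaces cannot in general be found factor by factor. It also follows that a given product of $k$ hyperbolic groups embeds in all but finitely many symmetric spaces of non-compact type whose rank exceeds $162(k-1)$.

To prove these results, we show that the failure of injectivity of a map to boundedly many planes can be confined to sets which are sparse along every path. One hyperbolic space can then repair the failures in all factors at once.
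\end{abstract}

\maketitle

\section{Introduction}

A basic problem of coarse geometry is to decide whether one given space admits a \emph{quasi-isometric embedding}, a \emph{coarse embedding} or a \emph{regular map} into another. For bounded degree graphs each of these notions is weaker than the previous one, a regular map being a Lipschitz map with fibres of uniformly bounded cardinality \cite{BST}. The standard test cases are products of real hyperbolic spaces and copies of the $3$-regular tree $T_3$.

Hume, Mackay and Tessera found a strong obstruction for these spaces. Write $\cork=\dim-\operatorname{rank}$. By \cite[Theorem 3]{HMT}, if $X$ and $Y$ are products of real hyperbolic spaces, $Z$ is a bounded degree graph of subexponential growth, and there is a regular map $X\times T_3^{l}\to Y\times T_3^{l'}\times Z$, then
\begin{equation}\label{eq:HMT}
\cork(X)+l\leq\cork(Y)+l'.
\end{equation}
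Further obstructions come from dimension \cite{BST} and from rank \cite{Bensaid,HagenSisto}. In this paper we ask how much is left to obstruct.

\subsection{Embedding results}

The known embeddings between these spaces are built from the inclusions $T_3\to\HH^2$ and $\HH^a\to\HH^{a+1}$, the Brady--Farb embeddings $\HH^{a+b-1}\to\HH^a\times\HH^b$ \cite{BF}, and the Buyalo--Dranishnikov--Schroeder embeddings $\HH^a\to T_3^a$ \cite{BDS}. In products and compositions of such maps, each factor of the target serves only one factor of the source. For quasi-isometric embeddings between symmetric spaces of equal rank, a product structure is forced \cite{Nguyen}; see also \cite{KKL,Bowditch}. This suggests the following problem, a positive solution of which would reduce the whole classification to the case of a single source factor.

\begin{problem}\label{prob:split}
Suppose that $X_1\times X_2$ embeds in $Y_1\times\dots\times Y_m$, where all factors are real hyperbolic spaces. Can the $Y_j$ be divided into two groups, so that $X_1$ embeds in the product of the first group and $X_2$ in the product of the second?
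\end{problem}

We show that the answer is negative, by an arbitrarily wide margin.

\begin{thmIntro}\label{thm:two}
For every $a$ there is an $N$ and a quasi-isometric embedding
\[
\HH^a\times\HH^a\longrightarrow\HH^N\times(\HH^2)^{162}.
\]
\end{thmIntro}

\begin{corollary}\label{cor:split}
For $a\geq164$, the factors of the target in Theorem \ref{thm:two} cannot be divided into two groups whose products both receive a regular map from $\HH^a$. This remains true if each of the two products is multiplied by a bounded degree graph of subexponential growth.
\end{corollary}

So the factor $\HH^N$ has to serve both copies of $\HH^a$, although it has rank one. By iterating, we can gather the dimension of any number of factors into a single one.

\begin{thmIntro}\label{thm:many}
Let $X=X_1\times\dots\times X_k$, where each $X_i$ is a bounded degree Gromov hyperbolic graph or a rank one symmetric space of non-compact type. For some $N$, there are quasi-isometric embeddings
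\[
X\to\HH^N\times(\HH^2)^{162(k-1)}\qquad\text{and}\qquad X\to\HH^N\times T_3^{324(k-1)}.
\]
\end{thmIntro}

The linear dependence on $k$ is optimal, since $X$ contains $k$-dimensional quasi-flats when its factors are unbounded. The dimension $N$ cannot be bounded in terms of $k$, by \eqref{eq:HMT}. Note the contrast with \eqref{eq:HMT}: a regular map $(\HH^a)^k\to Z\times T_3^l$ requires $l\geq k(a-1)$ when $Z$ has subexponential growth, whereas $l=324(k-1)$ is enough for a suitable hyperbolic $Z$.

Our last result limits all possible obstructions: once the rank of the target exceeds a fixed multiple of the rank of the source, they can exclude only finitely many targets. We count symmetric spaces up to rescaling of their irreducible factors.

\begin{thmIntro}\label{thm:cofinite}
Let $X$ be as in Theorem \ref{thm:many}. Then $X$ embeds quasi-isometrically in all but finitely many symmetric spaces of non-compact type of rank greater than $162(k-1)$.
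\end{thmIntro}

Some gap between the ranks is needed. For $a\geq3$, the splitting theorem of \cite{Nguyen} shows that $\HH^a\times\HH^a$ embeds quasi-isometrically in none of the spaces $\HH^N\times\HH^2$.

\subsection{The construction}

Each factor has a depth function, which is a Busemann function. We record the two depths in two planes, and it remains to separate points with the same depths. This is done by three Lipschitz maps.

The first map sends $\HH^a$ to $16$ planes. It writes down the digits of the horizontal coordinates as words in a tree. Such a map must fail near the places where a digit changes. We tilt these places until they are locally horospherical, so that every geodesic spends only a small proportion of its time near them. We call them the \emph{static zones}.

The product of a static zone with the other factor is still too large to be handled by $\HH^N$. The second map, to $64$ planes, therefore cuts each static zone into cells and labels them. The cells slide slowly as the depth in the \emph{other} factor changes. The map fails only near the walls of the cells, which we call the \emph{moving zones}. These are topologically large, as they must be by \eqref{eq:HMT}, but they meet each vertical flat in sparse islands.

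The third map, to $\HH^N$, separates points in the moving zones of both factors. It is a superposition of bumps, one for each scale. Such a superposition is not normally Lipschitz. Our main tool, Proposition \ref{prop:pause}, allows us to pause each bump on all the zones of smaller scale, at a cost that does not depend on the number of scales.

\subsection{Comparison with earlier work}

Fisher and Whyte \cite{FW} discovered that quasi-isometric embeddings between higher rank symmetric spaces need not be close to isometric ones. More examples were given by Nguyen \cite{Nguyen} and by Bensaid and Nguyen \cite{BN}, and for right-angled Artin groups by Bader, Bensaid and Petyt \cite{BBP1}. Recent obstructions to embeddings into products appear in \cite{Hume,HagenSisto,BBP2}. We know of no earlier construction in which one rank one factor of the target has to be shared between two factors of the source.

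Several of our ingredients are classical. Coding points of a hyperbolic space by words in trees is the method of \cite{BDS}. Adding bumps over all scales goes back to Assouad \cite{Assouad}, and choosing their values by the Lov\'asz local lemma follows Naor and Neiman \cite{NN}. In those two papers the sum over scales converges because the metric is snowflaked. We cannot snowflake, and the pausing maps take its place.

\subsection{Questions}

We do not obtain a complete classification. In particular, our $N$ is far larger than the lower bound given by \eqref{eq:HMT}.

\begin{question}
Is there a function $m$ such that every product $X$ of $k$ real hyperbolic spaces embeds quasi-isometrically in $\HH^{\cork(X)+1}\times(\HH^2)^{m(k)}$?
\end{question}

By \cite{BF}, a positive answer would make \eqref{eq:HMT} sufficient, up to adding a bounded number of factors to the target.

\begin{question}
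What is the least number of planes for which Theorem \ref{thm:two} holds? It lies between $2$ and $162$.
\end{question}

\subsection{Plan of paper}
Section \ref{sec:tools} contains the tools for superposing maps at different scales. In Section \ref{sec:zones} we define the static and moving zones and prove that they are sparse. The first two maps are built in Sections \ref{sec:static} and \ref{sec:moving}. In Section \ref{sec:proofs} we build the third and prove the results stated above.

\section{Superposing maps at different scales}\label{sec:tools}

\subsection{Conventions}

After rescaling, we take $\HH^{n+1}$ to be $\R^n\times\R$ with the metric $4^\ell|du|^2+d\ell^2$, and we call $\ell$ the \textbf{depth}. Products carry the $\ell^1$ metric. For $x=(u,\ell)$ and $y=(u',\ell')$ at distance $d$, the usual distance formula gives
\begin{equation}\label{eq:horiz}
2^{(\ell+\ell')/2}|u-u'|\leq2^{d/2+1},\quad\text{hence}\quad 2^{\max\{\ell,\ell'\}}|u-u'|\leq2^{d+1}.
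\end{equation}
The pair is \textbf{horizontal} if $\ell=\ell'$, and in that case
\begin{equation}\label{eq:horiz2}
d=2\log_2(1+2^\ell|u-u'|)+O(1).
\end{equation}
At distance $s$ from a geodesic line, the nearest point projection to the line contracts by a factor $2^{1-s}$ or less.

The metric is left-invariant for the group law $(u,\ell)(u',\ell')=(u+2^{-\ell}u',\ell+\ell')$. Write $|g|=d(1,g)$. Differentiating and using \eqref{eq:horiz} shows that right multiplication by $g$ is $2^{|g|+2}$-Lipschitz. The support of a map to this group is the closure of the set where it differs from $1$.

The \textbf{lattice points} of $\HH^{n+1}$ are the points $(2^{-\ell}z,\ell)$ with $z\in\Z^n$ and $\ell\in\Z$. Those of $\R$ are the integers, and those of a product are tuples of lattice points. A ball of radius $R\geq1$ contains at most $2^{C(n)R}$ of them.

We write $\cN_r(A)$ for the open $r$-neighbourhood of $A$, and $|\gamma|$ for the length of a path. Paths are Lipschitz. We put $\clamp{s}{r}=\min\{r,\max\{0,s\}\}$, $d(x,\emptyset)=\infty$, and
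\[
\Lip_xf=\limsup_{y\to x}\frac{d(f(x),f(y))}{d(x,y)}.
\]

Throughout, $n\geq1$ is fixed, $M$ is an integer which is sufficiently large in terms of $n$, and
\[
r_j=M^j.
\]
The notation $A\lesssim B$ means that $A\leq K(\log M)^KB$ for some $K$ depending only on $n$. In particular $A\lesssim1$ implies that $A$ is much smaller than $M$. The letter $C$ denotes absolute constants. Finally, we fix an integer $J\geq9$, which bounds the scales in use. No constant will depend on $J$, and a map is \textbf{uniformly Lipschitz} if its Lipschitz constant is bounded in terms of $n$ and $M$.

\subsection{Thin sequences and pausing maps}

In this subsection $X$ is $\HH^{n+1}$ or $\HH^{n+1}\times\HH^{n+1}$, so it has one or two depth functions.

\begin{definition}\label{def:thin}
A sequence $(Z_j)_{1\leq j\leq J}$ of subsets of $X$ is \textbf{thin} if, for every path $\gamma$, every depth function $\ell$ and every $j\leq J$, the set
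\[
\bigcup_{i\leq j}\ell\big(\cN_{100r_i}(Z_i)\cap\cN_{r_{i+1}}(\gamma)\big)\subseteq\R
\]
has Lebesgue measure $\lesssim M^{-1}|\gamma|+r_j$.
\end{definition}

\begin{proposition}[Pausing maps]\label{prop:pause}
Let $(Z_j)$ be thin. There is a number $1\leq D\lesssim1$ with the following property. Let $I\subseteq\{1,\dots,J\}$, let $S_i\subseteq\cN_{50r_i}(Z_i)$ be open for $i\in I$, and let $A\geq4$. For every integer $j$ there is a $3A$-Lipschitz map $\pi_j:X\to X$, which changes only the depth coordinates, such that:
\begin{enumerate}
\item[(a)] $\Lip_x\pi_j\leq3A\,2^{-10r_i}$ whenever $i\in I$, $i\leq j$ and $x\in S_i$;
\item[(b)] if $\pi_j(x)\neq x$, then there is an $i\in I$ with $i\leq j$ and
\[
d(x,\pi_j(x))\leq Dr_i,\qquad d(x,S_i)\leq D(r_i/A+r_{i^-}).
\]
\end{enumerate}
Here $i^-$ is the predecessor of $i$ in $I$, and $r_{i^-}=0$ if there is none.
\end{proposition}

\begin{proof}
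Choose $\varepsilon\lesssim M^{-1}$ and $10\leq B\lesssim1$ so that the measure in Definition \ref{def:thin} is at most $\varepsilon|\gamma|+Br_j$. Let $w_j(x)$ be the minimum of $1$ and the numbers $2^{-10r_i}$ for which $i\in I$, $i\leq j$ and $x\in S_i$. Let $d_j$ be the length metric with density $w_j$. Let $A_0$ be the least number $\geq1$ such that
\begin{equation}\label{eq:A0}
|\ell(x)-\ell(y)|\leq A_0d_j(x,y)+Br_j
\end{equation}
for all $j\in I$, all depth functions and all $x,y$. It is finite, since there are finitely many scales. The main point is to show that $A_0\leq2$.

Consider a path of $w_j$-length $\lambda$, where $j\in I$. Along it each depth varies by at most $A_0\lambda+Br_j$, and its ordinary length is at most $2^{10r_j}\lambda$. By \eqref{eq:horiz2}, its endpoints satisfy
\begin{equation}\label{eq:A0dist}
d(x,y)\leq C_0(A_0\lambda+Br_j),
\end{equation}
where $C_0\geq1$ is absolute.

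For now, let $A$ be any number $\geq2A_0$. Define $\pi_j$ by replacing each depth coordinate $\ell$ with
\[
\tilde\ell(x)=\inf_{y\in X}\big(\ell(y)+\log_2w_j(y)+A\,d_j(x,y)\big).
\]
This function is finite by \eqref{eq:A0}. It is $A$-Lipschitz for $d_j$, and $2^{\tilde\ell-\ell}\leq w_j$. Since the $S_i$ are open, we get $\Lip_x\pi_j\leq3Aw_j(x)$, which gives (a).

Suppose that $\delta=\ell(x)-\tilde\ell(x)>0$. Choose a path from $x$ to some $y$, of $w_j$-length $\lambda$, with
\[
\ell(x)-\ell(y)-\log_2w_j(y)-A\lambda>\delta/2.
\]
The path must meet some $S_i$ with $i\leq j$, since otherwise the left side is not positive. Take the largest such $i$. Then $w_j=w_i$ along the path, and \eqref{eq:A0} gives $\delta/2<2Br_i-A\lambda/2$. Thus $\delta\leq4Br_i$ and $\lambda\leq4Br_i/A$. Until the path reaches the closure of $S_i$, it meets only sets of smaller index, so \eqref{eq:A0dist} applies to this initial part with $i^-$ in place of $j$. If there are two depth functions, we keep the larger of the indices obtained. We conclude that
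\begin{equation}\label{eq:move}
d(x,\pi_j(x))\leq8Br_i,\qquad d(x,S_i)\leq4C_0B(A_0r_i/A+r_{i^-}).
\end{equation}

Now take $A=8C_0BA_0$ and $j\in I$. Then \eqref{eq:move} gives $d(x,\pi_j(x))<r_{i+1}$ and $d(x,S_i)\leq r_i$. Let $\gamma$ be a path from $x$ to $y$ of $w_j$-length $\lambda$. The path $\gamma'=\pi_j\circ\gamma$ has length at most $3A\lambda$. A point of $\gamma$ at which $w_j<1$ is moved by $\pi_j$, so it lies in $\cN_{100r_i}(Z_i)\cap\cN_{r_{i+1}}(\gamma')$ for some $i\leq j$. The depths of the remaining points of $\gamma$ form a set of measure at most $\lambda$. Thinness, applied to $\gamma'$, yields
\[
|\ell(x)-\ell(y)|\leq\lambda+3\varepsilon A\lambda+Br_j.
\]
By minimality, $A_0\leq1+24\varepsilon C_0BA_0$. As $\varepsilon B\lesssim M^{-1}$, this gives $A_0\leq2$. The construction therefore applies to every $A\geq4$, and (b) follows from \eqref{eq:move} with $D=8C_0B$.
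\end{proof}

We say that the maps $\pi_j$ \textbf{pause} the sets $S_i$. We take $A=4$ unless otherwise stated.

\subsection{Products of maps}

In a product of group-valued maps indexed by scales, the largest index always comes first.

\begin{lemma}\label{lem:product}
Let $b_j$ be finitely many maps from a metric space to $\HH^{N+1}$, with $|b_j|\leq a_j$, where $a_j\geq1$ and $a_j\geq2a_i$ for $i<j$. Suppose that, at a point $x$, we have $\Lip_xb_j\leq L$ for all $j$, and $\Lip_xb_j\leq L\,2^{-3a_i}$ whenever $i<j$ and $x\in\supp b_i$. Then $\Lip_x\prod_jb_j\leq5L$.
\end{lemma}

\begin{proof}
We may discard the factors whose support does not contain $x$. Change the argument of the remaining factors one at a time, using left-invariance. The last factor contributes at most $L$. If $b_j$ is followed by $b_i$, then the factors after $b_j$ have a product of norm at most $2a_i$, so $b_j$ contributes at most $2^{2a_i+2}L\,2^{-3a_i}=4L\,2^{-a_i}$. These terms sum to at most $4L$.
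\end{proof}

\subsection{Random labels}

In the next lemma, $\chi_j$ is the amplitude of a bump at scale $j$, and the $\varphi_{j,Q}$ describe the cells that the bump should distinguish.

\begin{lemma}\label{lem:labels}
Let $X$ be $\HH^{n+1}\times\R$ or $\HH^{n+1}\times\HH^{n+1}$. Let $N\in\{1,M^8\}$, put $a_j=r_{j+8}/N$, and let $I\subseteq\{1,\dots,J\}$. For $j\in I$, let $\chi_j:X\to[0,a_j]$ be $L$-Lipschitz, and let $(\varphi_{j,Q})_Q$ be a locally finite family of non-negative functions with sum $1$. Assume that:
\begin{enumerate}
\item[(i)] $\Lip_x\chi_j\leq L\,2^{-6a_i}$ whenever $i<j$ and $x\in\supp\chi_i$;
\item[(ii)] $\sum_Q\Lip_x\varphi_{j,Q}\leq L\,2^{-8a_j}$ whenever $x\in\supp\chi_j$;
\item[(iii)] at most $M$ of the $\varphi_{j,Q}$ are non-zero at any point, and each of them is non-zero at no more than $2^{r_{j+2}}$ lattice points.
\end{enumerate}
Then there is a $20L$-Lipschitz map $g:X\to\HH^{N+1}$ with the following property. If $x,y$ are lattice points and $j\in I$, if $d(x,y)\leq2r_{j+7}$ and $\chi_j(x)=a_j$, and if no $\varphi_{j,Q}$ is non-zero at both $x$ and $y$, then $d(g(x),g(y))\geq a_j/4$.
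\end{lemma}

\begin{proof}
Given labels $\xi_{j,Q}$ in the closed unit ball of $\R^N$, set
\[
b_j=\Big(\min\{1,\chi_j\}\sum_Q\varphi_{j,Q}\,\xi_{j,Q},\ \chi_j\Big),\qquad g=\prod_jb_j.
\]
We have $|b_j|\leq2a_j$, and $\Lip_xb_j\leq3\Lip_x\chi_j+L\,2^{-7a_j}$ by (ii). By (i) and Lemma \ref{lem:product}, $g$ is $20L$-Lipschitz, whatever the labels.

We choose the labels in decreasing order of $j$. Write $g_j=\prod_{i\geq j}b_i$, and take the $\xi_{j,Q}$ independent and uniformly distributed. For each pair $(x,y)$ as in the statement, consider the event that $d(g_j(x),g_j(y))<a_j/2$.

There is a $Q$ with $\varphi_{j,Q}(x)\geq1/M$ and $\varphi_{j,Q}(y)=0$. Condition on all labels other than $\xi_{j,Q}$; this fixes $g_j(y)$. Two values $\xi,\xi'$ for which the event occurs give two values of $b_j(x)$ which have depth $a_j$ and are at distance less than $a_j$. By \eqref{eq:horiz},
\[
|\xi-\xi'|\leq2M\,2^{-a_j/2}\leq2^{-a_j/4}.
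\]
So the event has probability at most $p=2^{-Na_j/4}=2^{-r_{j+8}/4}$.

By (iii), each event shares a label with at most $\Delta=2^{C(n)r_{j+7}}$ others. Since $4p\Delta\leq1$, the Lov\'asz local lemma \cite{EL} shows that any finitely many of the events can be avoided simultaneously. The events are open, so by compactness all of them can be avoided. Finally, $d(g,g_j)\leq\sum_{i<j}2a_i\leq a_j/8$ everywhere.
\end{proof}

\section{Two thin sequences}\label{sec:zones}

\subsection{Creases and static zones}

For $1\leq p\leq n$, $h\in\Z$ and $u\in\R^n$, put
\[
\mu_{p,h}(u)=-\log_2\dist\big(2^hu_p,\Z+\tfrac12\big).
\]
The \textbf{crease} $\Gamma_{p,h}\subseteq\HH^{n+1}$ is the set of points $(u,\ell)$ with $\ell=h+2\mu_{p,h}(u)$. We call $\mu_{p,h}(u)$ the \textbf{size} of the crease at such a point.

\begin{lemma}\label{lem:crease}
\begin{enumerate}
\item[(a)] If $\Gamma_{p,h}$ has size $\mu\geq4$ at $z$, and $x=(u,\ell)$ satisfies $d(x,z)\leq\mu-2$, then $|\mu_{p,h}(u)-\mu|\leq1$.
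\item[(b)] Fix $u$, an interval $\Lambda$ and $s\geq4$. The sum of $\mu_{p,h}(u)$ over all $(p,h)$ with $4\leq\mu_{p,h}(u)\leq s$ and $h+2\mu_{p,h}(u)\in\Lambda$ is at most $2n(|\Lambda|+2s)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By \eqref{eq:horiz}, the values of $2^hu_p$ at $x$ and at $z$ differ by at most $2^{-\mu-1}$.

(b) Suppose that $\mu=\mu_{p,h}(u)\geq4$ and $h<h'\leq h+\mu/2$. Then $2^{h'}u_p$ is within $1/4$ of an integer, so $\mu_{p,h'}(u)\leq2$. Hence, for fixed $p$, the intervals $[h,h+\mu_{p,h}(u)/2]$ which occur in the sum are disjoint. They all lie in an interval of length $|\Lambda|+2s$.
\end{proof}

Let $\cK_j$ be the set of points at which some crease has size in $[r_{j+2},r_{j+6})$. We now define sets by downward induction on $j$. For $J<j\leq J+4$, put $P_j=\HH^{n+1}$ and $E_j=\emptyset$. For $1\leq j\leq J$, put
\begin{gather*}
Z_j=\cK_j\cup E_{j+4},\qquad
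f_j(u,\ell)=d\big((u,\ell-r_j),Z_j\big)+2\dist(\ell,r_j\Z),\\
P_j=\{f_j<5r_j\},\qquad E_j=\{|f_j-5r_j|\leq1\}.
\end{gather*}
The $Z_j$ are the \textbf{static zones}. The set $P_j$ is an open neighbourhood of $Z_j$ whose boundary is almost horizontal, and this boundary is part of a zone of smaller scale. Precisely, for $j\leq J$ we have
\begin{equation}\label{eq:P}
\cN_{3r_j}(Z_j)\subseteq P_j,\qquad P_j\cup E_j\subseteq\cN_{7r_j}(Z_j),\qquad\partial P_j\subseteq E_j,
\end{equation}
and
\begin{equation}\label{eq:flat}
|f_j(u,\ell)-f_j(u',\ell)|\leq1\quad\text{whenever}\quad2^\ell|u-u'|\leq2^{r_j}.
\end{equation}
Moreover, between consecutive multiples of $r_j/2$, the function $f_j(u,\cdot)$ is monotone with slope at least $1$ in absolute value.

\begin{lemma}\label{lem:sheets}
If $B$ is a ball of radius $r_{j+2}/4$, then $\ell(Z_j\cap B)$ is covered by $\lesssim1$ intervals of length one.
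\end{lemma}

\begin{proof}
Let $u$ be the horizontal coordinate of the centre. If $(u',\ell')\in E_{j+4}\cap B$, then $|f_{j+4}(u,\ell')-5r_{j+4}|\leq2$ by \eqref{eq:flat}. This confines $\ell'$ to two intervals of length $4$.

By Lemma \ref{lem:crease}(a), a point of $\cK_j\cap B$ has depth within $2$ of $h+2\mu_{p,h}(u)$, for some $(p,h)$ with $r_{j+2}-1\leq\mu_{p,h}(u)\leq r_{j+6}+1$. Divide this range into $O(\log M)$ dyadic ranges. By Lemma \ref{lem:crease}(b), each accounts for $O(n)$ pairs.
\end{proof}

\begin{lemma}\label{lem:geodesic}
Let $j\leq J$. At most half of a geodesic segment of length $r_{j+1}$ lies in $\bigcup_{i<j}\cN_{4r_{i+1}}(Z_i)$.
\end{lemma}

\begin{proof}
A geodesic segment is a union of at most two segments, each of which stays a bounded distance from a vertical segment when both are parametrised by arc length. So it is enough to show that $U=\bigcup_{i<j}\cN_{5r_{i+1}}(Z_i)$ meets a vertical segment $\{u\}\times\Lambda$ of length $r_{j+1}$ in a set of measure $\lesssim r_j$.

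For a single index $i<j$ this follows from Lemma \ref{lem:sheets}, on cutting $\Lambda$ into pieces of length $r_{i+2}/10$. This deals with the indices $i\geq j-4$. For $i<j-4$, we have $\cN_{5r_{i+1}}(E_{i+4})\subseteq\cN_{5r_{i+5}}(Z_{i+4})$ by \eqref{eq:P}. Applying this repeatedly, we are left with the sets $\cN_{5r_{i+1}}(\cK_i)$ for $i<j-4$.

By Lemma \ref{lem:crease}(a), a point of the segment in one of these sets has depth within $7\mu/M$ of $h+2\mu$, where $\mu=\mu_{p,h}(u)$ for some $(p,h)$, and $4\leq\mu\leq r_{j+1}+1$. By Lemma \ref{lem:crease}(b), these points have measure at most $Cn\,r_{j+1}/M$.
\end{proof}

\subsection{Episodes}

Let $\gamma$ be a path in $\HH^{n+1}$. Its first \textbf{$j$-episode} begins when $\gamma$ first comes within distance $2r_{j+1}$ of $Z_j$. It is \textbf{complete}, and ends, when $\gamma$ reaches distance $r_{j+1}$ from the point where the episode began. If this never happens, it ends with $\gamma$. Repeat with the remainder of the path, and let $\nu_j$ be the number of complete $j$-episodes. There are at most $\nu_j+1$ episodes in all.

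\begin{lemma}\label{lem:episodes}
We have $\sum_{j\leq J}\nu_jr_{j+1}\leq8|\gamma|$.
\end{lemma}

\begin{proof}
Let $\theta_j(x)$ be the minimum of $1$ and the numbers $2^{-r_{i+1}}$ for which $i\leq j$ and $d(x,Z_i)\leq3r_{i+1}$. Let $L_j$ be the integral of $\theta_j$ along $\gamma$, so $L_0=|\gamma|$.

Project a complete $j$-episode to the geodesic line through its endpoints. Consider a point of the episode at which $\theta_{j-1}=2^{-r_{i+1}}$. If it is at distance less than $r_{i+1}$ from the line, it projects into $\cN_{4r_{i+1}}(Z_i)$. Otherwise the projection contracts by a factor $2\theta_{j-1}$ or less there. By Lemma \ref{lem:geodesic}, the integral of $\theta_{j-1}$ over the episode is at least $r_{j+1}/4$. On the episode we have $\theta_j\leq\theta_{j-1}/2$. Hence $L_{j-1}-L_j\geq\nu_jr_{j+1}/8$, and we sum over $j$.
\end{proof}

\begin{proposition}\label{prop:Zthin}
The sequence $(Z_j)$ is thin.
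\end{proposition}

\begin{proof}
A point of $\cN_{100r_i}(Z_i)\cap\cN_{r_{i+1}}(\gamma)$ is within $2r_{i+1}$ of the start of an $i$-episode. By Lemma \ref{lem:sheets}, each $i$-episode contributes a set of depths of measure $\lesssim r_i$. By Lemma \ref{lem:episodes},
\begin{equation}\label{eq:count}
\sum_{i\leq j}(\nu_i+1)r_i\leq8M^{-1}|\gamma|+2r_j.\qedhere
\end{equation}
\end{proof}

\subsection{Moving zones}

Let $j\leq J$ and $s\in\{0,1\}$. The \textbf{$(j,s)$-blocks} are the intervals $[h,h+8r_j)$ with $h\in4sr_j+8r_j\Z$. For $(x,t)\in\HH^{n+1}\times\R$, where $x=(u,\ell)$ and $\ell$ lies in the block starting at $h$, consider the $n+1$ numbers
\begin{equation}\label{eq:cells}
2^{h-10r_{j+1}}u_p+2^{-r_j}t\quad(1\leq p\leq n),\qquad2^{-r_j}t.
\end{equation}
A \textbf{$(j,s)$-cell} is a level set of $h$ together with the integer parts of these numbers. Each cell contains at most $2^{r_{j+2}}$ lattice points. If $x,y$ is a horizontal pair and $(x,t),(y,t)$ lie in one cell, then $d(x,y)\leq30r_{j+1}<r_{j+2}$ by \eqref{eq:horiz2}.

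The \textbf{moving zone} $W_j\subseteq\HH^{n+1}\times\R$ consists of those $(x,t)$ with $x\in\cN_{20r_j}(Z_j)$ for which one of the numbers \eqref{eq:cells} is an integer, for some $s$.

\begin{lemma}\label{lem:times}
Let $B\subseteq\HH^{n+1}$ be a ball of radius $3r_{j+1}$. The projection of $W_j\cap(B\times\R)$ to $\R$ is covered by $\lesssim1$ sets of the form $[t_0,t_0+1]+2^{r_j}\Z$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:sheets}, only $\lesssim1$ blocks meet $\ell(B\cap\cN_{20r_j}(Z_j))$. For each of them, \eqref{eq:horiz} shows that $2^{h-10r_{j+1}}u_p$ varies over $B$ by at most $2^{2-4r_{j+1}}\leq2^{-r_j}$.
\end{proof}

Write $\ell_1,\ell_2$ for the depths of a point $(x_1,x_2)\in\HH^{n+1}\times\HH^{n+1}$, and put
\[
\widehat W_j=\{(x_1,\ell_2)\in W_j\}\cup\{(x_2,\ell_1)\in W_j\}.
\]

\begin{proposition}\label{prop:Wthin}
The sequence $(\widehat W_j)$ is thin.
\end{proposition}

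\begin{proof}
By symmetry it is enough to treat the first of the two sets in $\widehat W_i$. Let $\gamma=(\gamma_1,\gamma_2)$ be a path, and let $z$ be within $100r_i$ of a point $z'$ of that set and within $r_{i+1}$ of $\gamma(\tau)$. Then $\tau$ belongs to an $i$-episode of $\gamma_1$. The first coordinate of $z'$ lies in $\cN_{20r_i}(Z_i)$, and in the ball of radius $3r_{i+1}$ about the start of the episode.

Fix the episode, and let $\lambda$ be the length of $\gamma$ during it. By Lemma \ref{lem:sheets}, the possible values of $\ell_1(z)$ have measure $\lesssim r_i$. The possible values of $\ell_2(z)$ lie in an interval of length $\lambda+2r_{i+1}$, so by Lemma \ref{lem:times} they have measure $\lesssim r_i+r_i2^{-r_i}\lambda$. Now sum over the episodes and over $i\leq j$, using \eqref{eq:count} and $\sum_ir_i2^{-r_i}\leq M^{-1}$.
\end{proof}

From now on, $D$ is a constant for which Proposition \ref{prop:pause} holds for both of these thin sequences.

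\section{Separating points away from the static zones}\label{sec:static}

The goal of this section is the following.

\begin{proposition}\label{prop:Phi}
There are a uniformly Lipschitz map $\Phi:\HH^{n+1}\to(\HH^2)^{16}$ and a constant $\eta=\eta(n)>0$ with the following property. Let $x,y$ be a horizontal pair with $r_{j+2}\leq d(x,y)<r_{j+3}$, where $9\leq j\leq J$. Then either $d(\Phi(x),\Phi(y))\geq\eta\,d(x,y)$, or one of $x,y$ lies in $\cN_{10r_i}(Z_i)$ for some $i\in\{j-4,j\}$.
\end{proposition}

\subsection*{Step 1: Addresses}

Let $T$ be the rooted metric tree whose vertices are the finite words in the alphabet $(\Z/3)^n$. For $x=(u,\ell)$ and $h\in\Z$, define the letter
\[
\delta_h(x)=\Big(\big\lfloor2^hu_p+\tfrac12+2^{-(\ell-h)/2}\big\rfloor\bmod3\Big)_{1\leq p\leq n}.
\]
Let $1\leq j\leq J+4$ and $s\in\{0,1\}$, and write $R=r_{j-1}$. Divide the depth axis into the intervals $[h_0,h_0+4R)$ with $h_0\in2sR+4R\Z$. If $\ell$ lies in the interval starting at $h_0$, let $\omega_{j,s}(x)$ be the word $\delta_{h_0}(x)\delta_{h_0+1}(x)\cdots$ of length
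\[
\big\lfloor\min\{\ell-h_0,\ 3(h_0+4R-\ell)\}\big\rfloor\leq3R.
\]
This map jumps across the creases. To measure the jumps, put
\[
e_j(x)=M^7\max\big(\{1\}\cup\{r_i:\ 1\leq i<j,\ i\equiv j\bmod4,\ x\in\cN_{r_i}(\cK_i)\}\big).
\]

\begin{lemma}\label{lem:mend}
There is an $M^7$-Lipschitz map $\omega'_{j,s}:\HH^{n+1}\to T$, with values within $3R$ of the root, such that $d(\omega'_{j,s}(x),\omega_{j,s}(x))\leq e_j(x)$ for all $x$.
\end{lemma}

\begin{proof}
We drop the subscripts from $\omega$, $\omega'$ and $e$. We first claim that
\begin{equation}\label{eq:mend}
d(\omega(x),\omega(y))\leq M^7d(x,y)+e(x)+e(y).
\end{equation}
Write $d=d(x,y)$ and $\ell=\ell(x)$. If the two depths lie in different intervals, or if one word is a prefix of the other, the left side is at most $6d+1$. Otherwise let $h$ be the first index at which the letters differ. The left side is then at most $2(\ell-h)+d$, which is enough if $\ell-h\leq2d+8$.

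Suppose that $\ell-h>2d+8$. For some $p$, the quantity whose integer part defines $\delta_h$ takes an integer value at a point $z\in[x,y]$. Since $\ell(z)-h>d+8$, this point lies on $\Gamma_{p,h}$, with size $\mu=(\ell(z)-h)/2\leq4R$. The left side of \eqref{eq:mend} is at most $10\mu$, and we are done if $\mu<r_6$. If not, then $z\in\cK_i$ and $\mu<r_{i+6}$ for some $1\leq i<j$ with $i\equiv j\bmod4$. So the left side is at most $M^7r_i$. This is at most $M^7d$ if $d\geq r_i$, and at most $e(x)$ otherwise. The claim follows.

The ball of radius $3R$ about the root is a compact tree, so any family of pairwise intersecting closed balls in it has a common point. Well-order $\HH^{n+1}$ and define $\omega'$ inductively. We choose $\omega'(x)$ within $e(z)+M^7d(x,z)$ of $\omega(z)$ for every $z$, and within $M^7d(x,y)$ of $\omega'(y)$ for every earlier $y$. These balls intersect pairwise, by \eqref{eq:mend} and the earlier choices.
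\end{proof}

\subsection*{Step 2: Superposition}

Fix a Lipschitz quasi-isometric embedding $\iota:T\to\HH^2$ which sends the root to $1$. Its constants depend only on $n$. Move $\omega'_{j,s}(x)$ towards the root, if necessary, until its distance from the root is at most
\[
M^4\max\{0,\ d(x,\HH^{n+1}\setminus P_j)-r_{j-4}/4\},
\]
and let $\beta_{j,s}(x)$ be the image of the resulting point under $\iota$. Then $|\beta_{j,s}|\leq r_j$, and the Lipschitz constant of $\beta_{j,s}$ is $\lesssim M^7$. It equals $1$ within distance $r_{j-4}/4$ of the complement of $P_j$. It equals $\iota\circ\omega'_{j,s}$ at distance at least $r_{j-4}/2$ from that complement.

Fix a residue class $\rho$ modulo $8$. Let the maps $\pi_j$ pause the sets $P_i$ with $i\in\rho$ and $1\leq i\leq J$, taking $A=M^5$. Define
\[
b_{j,s}=\beta_{j,s}\circ\pi_{j-1},\qquad\Phi_{\rho,s}=\prod_{j\in\rho,\ 1\leq j\leq J+4}b_{j,s}.
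\]
For $j\in\rho$, the map $\pi_{j-1}$ moves points by at most $Dr_{j-8}<r_{j-4}/8$. Hence $\supp b_{j,s}\subseteq P_j$. For some $L\lesssim M^{12}$, each $b_{j,s}$ is $L$-Lipschitz, and
\begin{equation}\label{eq:bslow}
\Lip_xb_{j,s}\leq L\,2^{-10r_i}\quad\text{for }x\in P_i,\ i<j,\ i\in\rho.
\end{equation}
By Lemma \ref{lem:product}, $\Phi_{\rho,s}$ is $5L$-Lipschitz. Let $\Phi$ have these $16$ maps as its coordinates.

\subsection*{Step 3: The lower bound}

\begin{proof}[Proof of Proposition \ref{prop:Phi}]
Let $x=(u,\ell)$ and $y=(u',\ell)$ be as in the statement, put $d=d(x,y)$, and suppose that the second alternative fails. All scale indices in this proof are congruent to $j$ modulo $4$. Let $q>j$ be the least index with $x\in P_q$; it exists, and $q\leq J+4$. We claim that for $z\in\{x,y\}$ and $j-4\leq i<q$,
\begin{equation}\label{eq:margins}
d(z,Z_i)\geq2r_i,\quad d(z,P_i)\geq2r_{i-4},\quad d(z,\HH^{n+1}\setminus P_q)\geq2r_{q-4},
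\end{equation}
and that the horizontal segment from $x$ to $y$ lies in $P_q$.

For $i\in\{j-4,j\}$ the first two inequalities follow from our assumption and \eqref{eq:P}. For $j<i<q$ we have $x\notin P_i$, so $d(x,Z_i)\geq3r_i$, and the first inequality follows because $d<r_{j+3}$. Now let $j<i\leq q$. As $E_i\subseteq Z_{i-4}$, both points are at distance at least $2r_{i-4}$ from $E_i$, and hence from $\partial P_i$. In particular $x\notin E_i$. So by \eqref{eq:flat}, the horizontal segment is either contained in $P_i$ or disjoint from it. This proves the claim.

Let $\rho$ be the class of $q$ modulo $8$. Choose $s$ so that $\ell-h_0\in[r_{q-1},3r_{q-1}]$ in the definition of $\omega_{q,s}$. Write $\Phi_{\rho,s}=G\,b_{q,s}\,G'$, where $G$ and $G'$ are the products of the factors with larger and smaller index.

We estimate the three terms at $z\in\{x,y\}$. By \eqref{eq:margins}, the factors of $G'(z)$ with index at least $j-4$ are trivial. So $|G'(z)|\leq2r_{j-8}$.

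If $\pi_{q-1}$ moves $z$, then the index $i$ in Proposition \ref{prop:pause}(b) satisfies $d(z,P_i)\leq D(r_{i-5}+r_{i-8})<r_{i-4}$. Thus $i\leq j-8$ by \eqref{eq:margins}, and $z$ is moved by at most $Dr_{j-8}$. By \eqref{eq:margins} we also have $\beta_{q,s}(z)=\iota(\omega'_{q,s}(z))$ and $e_q(z)\leq M^7r_{j-8}$. Therefore
\[
d\big(b_{q,s}(z),\iota(\omega_{q,s}(z))\big)\lesssim M^7r_{j-8}=r_{j-1}.
\]

Finally, \eqref{eq:bslow} and Lemma \ref{lem:product}, applied with the constant $L\,2^{-7r_q}$, show that $\Lip G\leq5L\,2^{-7r_q}$ on $P_q$. The horizontal segment has length at most $2^{r_q}$. Hence $d(G(x)g,G(y)g)\leq1$ whenever $|g|\leq r_q$. Combining the three estimates,
\[
d(\Phi_{\rho,s}(x),\Phi_{\rho,s}(y))\geq d\big(\iota(\omega_{q,s}(x)),\iota(\omega_{q,s}(y))\big)-r_j.
\]

Choose $p$ to maximise $|u_p-u'_p|$, and let $h$ be the integer with $1\leq2^h|u_p-u'_p|<2$. By \eqref{eq:horiz2}, $|\ell-h-d/2|\lesssim1$. As $d<r_{q-1}$, the letter $\delta_h$ occurs in both words. The two integer parts in its $p$-th coordinate differ by $1$ or $2$, so $\delta_h(x)\neq\delta_h(y)$. The two words are therefore at distance at least $d/2$ in $T$. Since $r_j\leq d/M^2$, the proposition follows.
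\end{proof}

\section{Separating points away from the moving zones}\label{sec:moving}

We now repair $\Phi$ on the part of the static zones that lies outside the moving zones.

\begin{proposition}\label{prop:Psi}
There is a uniformly Lipschitz map $\Psi:\HH^{n+1}\times\R\to(\HH^2)^{64}$ with the following property. Let $x,y$ be a horizontal pair of lattice points, let $t\in\Z$ and let $1\leq j\leq J$. If
\[
r_{j+2}\leq d(x,y)\leq r_{j+7},\qquad x\in\cN_{10r_j}(Z_j),\qquad(x,t)\notin\cN_{30r_j}(W_j),
\]
then $d(\Psi(x,t),\Psi(y,t))\geq d(x,y)$.
\end{proposition}

The coordinates of $\Psi$ are indexed by a residue class modulo $8$ and by parameters $s,v\in\{0,1\}$ and $c\in\{1,2\}$. Fix these for the moment. Let $I$ be the intersection of the residue class with $\{1,\dots,J\}$; all scale indices below belong to this class. We shall apply Lemma \ref{lem:labels} with $N=1$. The bump at scale $i$ then has amplitude $r_{i+8}$, so pausing the larger bumps at the rate $2^{-10r_i}$ is not enough. Instead we switch the bump off wherever the larger ones vary too quickly. The parameters $v$ and $c$ ensure that it is never off in all coordinates at once, except near $W_i$.

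\subsection*{Step 1: Amplitudes in the static zones}

Let the maps $\pi_j$ pause the sets $S_i=\cN_{20r_i}(Z_i)$, $i\in I$. Let $\Lambda_j$ be the set of endpoints of the $(j,s)$-blocks, and define functions on $\HH^{n+1}$ by
\[
\sigma_j=\clamp{\min\{12r_j-d(\cdot,Z_j),\ \dist(\ell(\cdot),\Lambda_j)-r_j/2\}}{r_j}\circ\pi_{j-1},\qquad\Theta_j=\sum_{i>j}\sigma_i.
\]
The map $\pi_{j-1}$ moves points by at most $Dr_{j-8}\leq r_j/4$. So $\supp\sigma_j$ lies in $S_j$ and contains no point with depth in $\Lambda_j$. Also, $\sigma_j=r_j$ at the points of $\cN_{10r_j}(Z_j)$ whose depth is at distance at least $2r_j$ from $\Lambda_j$.

Each $\sigma_j$ is $12$-Lipschitz, and $\Lip_x\sigma_j\leq12\cdot2^{-10r_i}$ if $x\in S_i$ and $i<j$. Summing over those $\sigma_i$ whose support contains $x$, we find that $\Theta_j$ is $24$-Lipschitz and
\begin{equation}\label{eq:Theta}
\Lip_x\Theta_j\leq24\cdot2^{-10r_i}\quad\text{for }x\in S_i,\ i\leq j.
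\end{equation}

Let $\tau_v:\R\to\R$ be a continuous function with slope $5$ within distance $1/10$ of $v/2+\Z$ and slope $0$ elsewhere, so that $\tau_v(\theta+1)=\tau_v(\theta)+1$. Let
\[
\phi_v(\theta)=\clamp{20\dist(\theta,v/2+\Z)-4}{1}.
\]
Then $\max\{\phi_0,\phi_1\}=1$, and $\tau_v$ is locally constant at every point of $\supp\phi_v$. Define
\[
\hat\sigma_j=\phi_v(\Theta_j)\,\big(\tau_v(\Theta_j+\sigma_j)-\tau_v(\Theta_j)\big).
\]
This takes values in $[0,r_j]$ and vanishes where $\sigma_j$ does. It equals $r_j$ where $\sigma_j=r_j$ and $\phi_v(\Theta_j)=1$.

\begin{lemma}\label{lem:sigma}
Each $\hat\sigma_j$ is $C$-Lipschitz. If $i<j$ and $x\in\supp\hat\sigma_i$, then $\Lip_x\hat\sigma_j\leq C\,2^{-9r_{i+8}}$.
\end{lemma}

\begin{proof}
For both statements we may assume that $x\in\supp\sigma_j\subseteq S_j$. By \eqref{eq:Theta},
\[
\Lip_x\hat\sigma_j\leq Cr_j2^{-10r_j}+\Lip_x\tau_v(\Theta_j+\sigma_j),
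\]
which gives the first statement. For the second, note that $j\geq i+8$ and $\Theta_j+\sigma_j=\Theta_{j-8}$. If $x\in\supp\sigma_{i'}$ for some $i<i'<j$, then the last term is at most $C\,2^{-10r_{i'}}$ by \eqref{eq:Theta}. Otherwise $\Theta_{j-8}=\Theta_i$ near $x$. Since $\Theta_i(x)\in\supp\phi_v$, the last term then vanishes.
\end{proof}

\subsection*{Step 2: Avoiding the moving zones}

Identify $\HH^{n+1}\times\R$ with the product of $\HH^{n+1}$ and a vertical line in $\HH^{n+1}$. The maps which pause the sets $\cN_{40r_i}(\widehat W_i)$, $i\in I$, preserve this subspace. Denote their restrictions by $\Pi_j$. They satisfy Proposition \ref{prop:pause}(a) on the sets $S'_i=\cN_{40r_i}(W_i)$.

Put $B_j=\emptyset$ for $j>J$. By downward induction on $j\in I$, define
\begin{align*}
V_j&=\{10c\,r_j\leq d(\cdot,W_j)\leq(10c+1)r_j\},\\
B_j&=V_j\cup\big(\cN_{6Dr_j}(B_{j+8})\setminus S'_j\big).
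\end{align*}
Roughly, $B_j$ is the set where amplitudes of scale $j$ or more may vary quickly with $t$. Define
\[
F_j=\clamp{d(\cdot,B_{j+8})-3Dr_j}{r_j}\circ\Pi_j,\qquad
O_j=\clamp{d(\cdot,W_j)-10c\,r_j}{r_j}\circ\Pi_{j-1}.
\]
These functions are $12$-Lipschitz. The function $O_j$ vanishes on $\cN_{9r_j}(W_j)$ and equals $r_j$ outside $\cN_{30r_j}(W_j)$.

\begin{lemma}\label{lem:F}
\begin{enumerate}
\item[(a)] If $i<j$ and $z\in\supp F_i$, then $\Lip_zF_j$ and $\Lip_zO_j$ are at most $12\cdot2^{-10r_{i+8}}$.
\item[(b)] For every $z$ and $j$, we have $F_j(z)=r_j$ for at least one value of $c$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Since $\Pi_i$ moves points by at most $Dr_i$, we have
\begin{equation}\label{eq:far}
d(z,B_{i+8})\geq2Dr_i.
\end{equation}
We make the following observation: if $i'>i$ and $z\in\cN_{6Dr_{i'}}(B_{i'+8})$, then $z\in S'_{i''}$ for some $i<i''\leq i'$. Indeed, otherwise $z$ would lie successively in $B_{i'},B_{i'-8},\dots,B_{i+8}$, contradicting \eqref{eq:far}.

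If $F_j$ is not locally constant at $z$, then $d(z,B_{j+8})\leq(4D+1)r_j$. By the observation, $z\in S'_{i''}$ for some $i<i''\leq j$, and the bound follows from Proposition \ref{prop:pause}(a) for $\Pi_j$.

If $O_j$ is not locally constant at $z$, then $d(z,B_j)\leq d(z,V_j)\leq Dr_{j-8}$. By \eqref{eq:far}, $j-8>i$. The observation gives $z\in S'_{i''}$ for some $i<i''\leq j-8$, and we apply Proposition \ref{prop:pause}(a) to $\Pi_{j-1}$.

(b) Indicate the value of $c$ by a superscript. We show by downward induction that $d(B_j^1,B_j^2)\geq r_j$. The sets $V_j^1$ and $V_j^2$ are at least $9r_j$ apart, and both are at least $19r_j$ from the complement of $S'_j$. The remaining parts of $B_j^1$ and $B_j^2$ are at least $r_{j+8}-12Dr_j$ apart. This completes the induction. Consequently $d(z,B^c_{j+8})\geq r_{j+8}/2$ for some $c$, and then $F_j(z)=r_j$.
\end{proof}

\subsection*{Conclusion of proof}

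\begin{proof}[Proof of Proposition \ref{prop:Psi}]
We apply Lemma \ref{lem:labels} with $N=1$ and $a_j=r_{j+8}$, taking
\[
\chi_j(x,t)=M^8\min\{\hat\sigma_j(x),\ F_j(x,t),\ O_j(x,t)\},
\]
and taking the $\varphi_{j,Q}$ to be the indicator functions of the $(j,s)$-cells. Hypothesis (i) holds with $L=CM^8$, by Lemmas \ref{lem:sigma} and \ref{lem:F}(a). If $(x,t)\in\supp\chi_j$, then $x\in S_j$, the depth of $x$ is not in $\Lambda_j$, and $(x,t)\notin W_j$. So $(x,t)$ is an interior point of its cell, which gives (ii). Hypothesis (iii) was noted when the cells were defined. We obtain one map to $\HH^2$ for each of the $64$ choices of residue class, $s$, $v$ and $c$. These are the coordinates of $\Psi$.

Let $x,y,t,j$ be as in the statement, and take the residue class of $j$. Choose $s$ so that $\dist(\ell(x),\Lambda_j)\geq2r_j$. Then choose $v$ so that $\phi_v(\Theta_j(x))=1$, and choose $c$ by Lemma \ref{lem:F}(b). With these choices $\chi_j(x,t)=a_j$. The points $(x,t)$ and $(y,t)$ lie in different cells, since $d(x,y)\geq r_{j+2}$. Their images are therefore at distance at least $r_{j+8}/4\geq d(x,y)$.
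\end{proof}

\section{Proofs of the embedding results}\label{sec:proofs}

Let $X=\HH^{n+1}\times\HH^{n+1}$ and $N=M^8$. The last of our three maps treats the moving zones of both factors together.

\begin{proposition}\label{prop:g}
There is a uniformly Lipschitz map $g:X\to\HH^{N+1}$ such that $d(g(x),g(y))\geq r_j/4$ whenever $x,y$ are lattice points, $1\leq j\leq J$, $x\in\cN_{30r_j}(\widehat W_j)$ and $r_{j+2}\leq d(x,y)\leq2r_{j+7}$.
\end{proposition}

\begin{proof}
Let the maps $\pi_j$ pause the sets $S_i=\cN_{40r_i}(\widehat W_i)$ for all $1\leq i\leq J$. Fix a Lipschitz partition of unity $(\varphi_Q)$ on $X$ whose multiplicity, Lipschitz constants and diameters of supports are bounded in terms of $n$. Put
\[
\chi_j=\clamp{33r_j-d(\cdot,\widehat W_j)}{r_j}\circ\pi_{j-1},\qquad\varphi_{j,Q}=\varphi_Q\circ\pi_j.
\]
The map $\pi_{j-1}$ moves points by at most $Dr_{j-1}\leq r_j$. So $\supp\chi_j\subseteq S_j$, and $\chi_j=r_j$ on $\cN_{30r_j}(\widehat W_j)$. Hypotheses (i) and (ii) of Lemma \ref{lem:labels}, with $a_j=r_j$, follow from Proposition \ref{prop:pause}(a). By Proposition \ref{prop:pause}(b), the support of $\varphi_{j,Q}$ has diameter $\lesssim r_j$. This gives (iii), and shows that $\varphi_{j,Q}$ is not non-zero at two points at distance $r_{j+2}$ or more. Lemma \ref{lem:labels} provides $g$.
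\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:two}]
We may assume that $a=n+1\geq2$. Regard $\R$ as a geodesic in $\HH^2$, and define $f_J:X\to\HH^{N+1}\times(\HH^2)^{162}$ by
\[
f_J(x_1,x_2)=\big(g(x_1,x_2),\ \ell_1,\ \ell_2,\ \Phi(x_1),\ \Phi(x_2),\ \Psi(x_1,\ell_2),\ \Psi(x_2,\ell_1)\big).
\]
This map is $L$-Lipschitz for some $L$ independent of $J$.

First let $x=(x_1,x_2)$ and $y=(y_1,y_2)$ be lattice points with the same two depths, such that $2r_{11}\leq d(x,y)<r_{J+3}$. By symmetry we may assume that $d_1=d(x_1,y_1)\geq d(x,y)/2$. Then $r_{j+2}\leq d_1<r_{j+3}$ for some $9\leq j\leq J$. By Proposition \ref{prop:Phi}, either $d(\Phi(x_1),\Phi(y_1))\geq\eta d_1$ or, after exchanging $x$ and $y$ if necessary, there is an $i$ with
\[
x_1\in\cN_{10r_i}(Z_i),\qquad r_{i+2}\leq d_1<r_{i+7}.
\]
In the latter case, by Proposition \ref{prop:Psi}, either $d(\Psi(x_1,\ell_2),\Psi(y_1,\ell_2))\geq d_1$ or $(x_1,\ell_2)\in\cN_{30r_i}(W_i)$. In this last case $x\in\cN_{30r_i}(\widehat W_i)$, and Proposition \ref{prop:g} gives $d(g(x),g(y))\geq r_i/4\geq d_1/(4M^7)$. So in every case
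\[
d(f_J(x),f_J(y))\geq\kappa\,d(x,y),\qquad\text{where }\kappa=1/(8M^7).
\]

Now let $x,y$ be any points with $d(x,y)\leq r_{J+2}$, and let $\Delta$ be the sum of the absolute differences of their depths. Move $y$ vertically to the depths of $x$, and then move both points a bounded distance to lattice points with equal depths. We obtain
\[
d(f_J(x),f_J(y))\geq\max\{\Delta,\ \kappa\,d(x,y)-(\kappa+L)\Delta-K\},
\]
where $K$ does not depend on $J$. Hence $d(f_J(x),f_J(y))\geq(\kappa\,d(x,y)-K)/(1+\kappa+L)$.

After composing with isometries of the target, all the $f_J$ agree at a base point. By the Arzel\`a--Ascoli theorem, a subsequence converges as $J\to\infty$. The limit is $L$-Lipschitz and satisfies the last inequality for all $x,y$, so it is a quasi-isometric embedding.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:split}]
The group which does not contain $\HH^N$ has a product of corank at most $162<a-1$. Apply \eqref{eq:HMT}.
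\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:many}]
By Bonk and Schramm \cite[Theorem 1.1]{BS}, every geodesic Gromov hyperbolic space with bounded growth at some scale embeds quasi-isometrically in a real hyperbolic space. This applies to each $X_i$ and settles the case $k=1$. If $X_1\times\dots\times X_{k-1}$ embeds in $\HH^a\times(\HH^2)^{162(k-2)}$, increase $a$ until $X_k$ embeds in $\HH^a$, and apply Theorem \ref{thm:two} to the two copies of $\HH^a$. This gives the first embedding. The second follows because $\HH^2$ embeds quasi-isometrically in $T_3\times T_3$ \cite{BDS}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cofinite}]
Put $m=162(k-1)$. By Theorem \ref{thm:many}, it is enough to treat $X=\HH^N\times(\HH^2)^m$ with $N\geq2$. Let $Y$ be a symmetric space of non-compact type and rank $\rho>m$. We use the theorem of Bensaid and Nguyen \cite{BN} that every such space contains a quasi-isometrically embedded product of as many hyperbolic planes as its rank. Since $\HH^N$ embeds in $(\HH^2)^{N-1}$ \cite{BF}, this settles the case $\rho\geq N-1+m$.

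Only finitely many values of $\rho$ remain. By Cartan's classification \cite{Helgason}, all but finitely many spaces $Y$ of a given rank have an irreducible factor of rank $p$ associated with $SO(p,q)$, $SU(p,q)$ or $Sp(p,q)$, where $q\geq N+2(p-1)$. The block diagonal subgroup $SO(1,N)\times SO(1,2)^{p-1}$ gives a totally geodesic copy of $\HH^N\times(\HH^2)^{p-1}$ in this factor, up to scaling. By \cite{BN}, the product of the other factors contains $(\HH^2)^{\rho-p}$. So $Y$ contains a quasi-isometric copy of $\HH^N\times(\HH^2)^{\rho-1}$, and hence of $X$.
\end{proof}

\end{document}
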